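\documentclass{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\Ga}{\mathbf G_a}
\newcommand{\g}{\mathfrak g}
\newcommand{\z}{\mathfrak z}
\newcommand{\dd}{\mathfrak d}
\newcommand{\uu}{\mathfrak u}
\newcommand{\s}{\mathfrak s}
\newcommand{\n}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\tor}{\mathrm{tor}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
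\newtheorem{remark}{Remark}

\title[Abstract isomorphisms of connected algebraic groups]{Abstract isomorphisms of connected algebraic groups, Lie rings, and derivations of the ground field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{20G15, 20E36, 17B45, 03C60}
\keywords{Algebraic groups, abstract isomorphisms, Lie rings, derivations, elementary equivalence}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for two connected linear algebraic groups over algebraically closed fields of characteristic zero to be isomorphic as abstract groups, and we describe the isomorphisms up to central automorphisms. A classification was previously known for groups defined over the algebraic numbers \cite{Frecon}. We deduce that elementarily equivalent connected algebraic groups over such a field are abstractly isomorphic.
\end{abstract}

\maketitle

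\section{Introduction}
By a special case of the theorem of Borel and Tits \cite{BT}, an abstract isomorphism of simple algebraic groups over algebraically closed fields of characteristic zero is a field isomorphism followed by an isomorphism of algebraic groups. For general connected groups this fails in three ways. The center loses most of its structure, so that $\Gm$ and $\Gm\times\Ga$ are abstractly isomorphic. Different field isomorphisms can act on different factors. Finally, a derivation $\partial$ of the field $K$ gives a ring automorphism $a+b\varepsilon\mapsto a+(b+\partial a)\varepsilon$ of the dual numbers, and so an automorphism of $\SL_n(K[\varepsilon])$ of a different kind (see \cite{BT,Tits}). The isomorphism problem asks when two connected groups are abstractly isomorphic and what the isomorphisms are.

In \cite{Frecon}, Fr\'econ used groups of finite Morley rank to decide when two connected affine groups defined over $\overline{\Q}$ have isomorphic groups of $K$-points. He also proved that, for connected groups defined over $\overline{\Q}$, elementary equivalence implies abstract isomorphism. Non-reductive groups have moduli and need not be defined over $\overline{\Q}$, and to our knowledge both problems have remained open without that hypothesis. We solve them here. We show that every abstract isomorphism has a differential, which is an isomorphism of Lie rings, and that the only obstruction to integrating a Lie ring isomorphism lies in the torsion of a maximal torus. In particular, two connected linear groups with trivial center are abstractly isomorphic exactly when their Lie algebras are isomorphic over $\Q$. In this generality derivations change the isomorphism type of the algebraic group. We construct infinitely many abstractly isomorphic complex groups, perfect, indecomposable and with trivial center, no two of which are conjugate under a field automorphism.

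Particular classes have been studied by other means. Solvable groups are considered in \cite{Sharomet,Ponomarev}, real Lie groups in \cite{Tits}, and two-step nilpotent groups in \cite{Tatsuno}. Abstract representations of Chevalley groups of rank at least two are described in \cite{Rapinchuk} by passing to the Zariski closure of the image of a ring. We use a form of that idea in Lemma~\ref{Toral}.

A correspondence between abstract isomorphisms and Lie ring isomorphisms is due to Malcev \cite{Malcev} for unipotent groups. Klyachko \cite{Klyachko}, who traces the method to Levchuk and Zelmanov, proved one for adjoint Chevalley groups of rank at least two over $\Q$-algebras. The ring of scalars used below is a version of Myasnikov's ring of a bilinear map \cite{Myasnikov}.

Section~\ref{Basics} fixes notation and records two lemmas on Lie rings. In Section~\ref{Pairs} we pass from group isomorphisms to Lie ring isomorphisms and back. These constructions are combined in Section~\ref{Main}. Section~\ref{Applications} expresses the isomorphisms by differential operators, gives the examples, and treats non-affine groups and elementary equivalence.

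\section{Basic Definitions}\label{Basics}
The fields $K$ and $K'$ are algebraically closed of characteristic zero, and algebraic groups are identified with their groups of points. A \emph{Lie ring homomorphism} is an additive, hence $\Q$-linear, map that preserves brackets. An automorphism of a group or of a Lie ring is \emph{central} if it induces the identity modulo the center.

Let $G$ be a connected linear algebraic group over $K$ with center $Z$, derived group $D$ and unipotent radical $U$. Choose a maximal torus $T$ and a Levi subgroup containing it, and let $S$ be the derived group of the latter. The corresponding Lie algebras are $\g,\z,\dd,\uu,\ft,\s$. Let $\n^\pm\subset\s$ be the sums of the positive and of the negative root spaces. We write $T_\tor$ for the torsion subgroup of $T$, which is Zariski dense in $T$, and
$$
\g=\g_0\oplus\bigoplus_{\chi\ne0}\g_\chi
$$
for the weight decomposition. Primes denote the same objects for a connected linear group $G'$ over $K'$. We use the following standard facts \cite{Borel,Hochschild}.
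\begin{itemize}
\item We have $\ker\Ad=Z$ and $\dd=[\g,\g]$. The space $\z$ is the center of $\g$ and the fixed space of $\Ad G$. Each $\Ad g-1$ induces a map $\g/\z\to\dd$.
\item The group $G$ is generated by $T$, $U$ and the root subgroups of $S$. We have $D=S\ltimes(U\cap D)$ and $T\cap D=T\cap S$. The group $Z\cap D$ is the product of a finite group and a unipotent group.
\item The centralizer $C$ of $T$ is $T\times\exp\uu_0$, where $\uu_0=\uu\cap\g_0$. Its Lie algebra is $\g_0$, and $G=DC$.
\item Every nilpotent element of $\g$ is $S$-conjugate to an element of $\uu+\n^+$. Each $\g_\chi$ with $\chi\ne0$ lies in $\uu+\n^+$ or in $\uu+\n^-$. Root vectors for two non-opposite roots of $\s$ lie, together with $\uu$, in the Lie algebra of a unipotent subgroup.
\item The closure of a divisible nilpotent subgroup is connected and nilpotent, so it is the direct product of a torus and a unipotent group.
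\end{itemize}
We also use the Malcev correspondence \cite{Malcev}: a map $f$ between unipotent groups over fields of characteristic zero is an abstract homomorphism if and only if $\log\circ f\circ\exp$ is a Lie ring homomorphism.

Put
$$
\delta(\g)=\dim_\Q \z/(\z\cap\dd).
$$
This cardinal is $0$ if $Z/(Z\cap D)$ is finite and is $|K|$ otherwise. It therefore equals the torsion-free rank of $Z/(Z\cap D)$, and it is an invariant both of the Lie ring $\g$ and of the abstract group $G$.

The \emph{centroid} of $\g$ is the ring of additive maps $a:\g\to\g$ with $a[x,y]=[ax,y]$ for all $x,y$. Such a map preserves $\z$ and $\dd$, and $a\dd=0$ if and only if $a\g\subset\z$.

\begin{definition}
The \emph{ring of scalars} $A$ of $\g$ is the quotient of the centroid by the ideal of maps that vanish on $\dd$.
\end{definition}

Thus $A$ acts faithfully on $\dd$ and on $\g/\z$. A Lie ring isomorphism $\g\to\g'$ induces a ring isomorphism $\tau:A\to A'$ and is $\tau$-semilinear on both modules.

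\begin{lemma}\label{Scalars}
The ring $A$ is a finite dimensional commutative $K$-algebra, and its formation commutes with extension of $K$. For $g\in G$, the map $\Ad g-1:\g/\z\to\dd$ is $A$-linear.
\end{lemma}
\begin{proof}
We have $ab[x,y]=[ax,by]=ba[x,y]$, so $A$ is commutative. Since $K$ maps to $A$, the actions of $a\in A$ on $\dd$ and $\g/\z$ are $K$-linear. Extend the first action to $\g$ by a $K$-linear lift of the second on a complement of $\dd$. This gives a $K$-linear element of the centroid representing $a$. The $K$-linear centroid is defined by linear equations, so it commutes with extension of $K$. Its elements commute with $\ad\g$, hence with $\Ad G$.
\end{proof}

\begin{lemma}\label{Extension}
Suppose that $\delta(\g)=\delta(\g')$. Let $\theta_1:\g/\z\to\g'/\z'$ be a Lie ring isomorphism and let $\theta_2:\dd\to\dd'$ be an additive bijection with $\theta_2[x,y]=[\theta_1x,\theta_1y]$. Then both maps are induced by a Lie ring isomorphism $\theta:\g\to\g'$. Moreover,
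$$
\theta_2\circ(\Ad g-1)=(\Ad g'-1)\circ\theta_1\quad\text{implies}\quad\theta\circ\Ad g=\Ad g'\circ\theta .
$$
\end{lemma}
\begin{proof}
On $\dd$ we have $\theta_2\equiv\theta_1$ modulo $\z'$, so $\theta_2(\z\cap\dd)=\z'\cap\dd'$. Choose decompositions over $\Q$
$$
\z=(\z\cap\dd)\oplus\mathfrak a,\qquad \z'=(\z'\cap\dd')\oplus\mathfrak a',\qquad \g=\dd\oplus\mathfrak a\oplus V.
$$
Let $\theta$ be $\theta_2$ on $\dd$, an isomorphism onto $\mathfrak a'$ on $\mathfrak a$, and a $\Q$-linear lift of $\theta_1$ on $V$. Then $\theta$ maps $\z$ bijectively to $\z'$ and induces $\theta_1$, so it is bijective. The remaining assertions depend only on $\theta_1$ and $\theta_2$.
\end{proof}

\section{Differentials and admissible pairs}\label{Pairs}

\subsection{Definition}

\begin{definition}
A \emph{differential} of an abstract isomorphism $\varphi:G\to G'$ is a Lie ring isomorphism $\theta:\g\to\g'$ such that
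\begin{equation}\label{Equivariant}
\theta\circ\Ad g=\Ad\varphi(g)\circ\theta\qquad\text{for all }g\in G.
\end{equation}
\end{definition}

\begin{definition}
An \emph{admissible pair} $(\theta,\iota)$ consists of a Lie ring isomorphism $\theta:\g\to\g'$ and a group isomorphism $\iota:T_\tor\to T'_\tor$ such that
\begin{align}
\theta\circ\Ad t&=\Ad\iota(t)\circ\theta\qquad\text{for all }t\in T_\tor,\label{A1}\\
\iota(T_\tor\cap D)&=T'_\tor\cap D'.\label{A2}
\end{align}
\end{definition}

Since maximal tori are conjugate, the existence of such a pair does not depend on the choice of $T$ and $T'$. The rest of this section leads to the following criterion, whose proof is completed in Section~\ref{Main}.

\begin{theorem}\label{Criterion}
The groups $G$ and $G'$ are abstractly isomorphic if and only if there is an admissible pair for them.
\end{theorem}

\begin{example}
For $\Gm$ and $\Gm\times\Ga$, any additive bijection $K\to K^2$ forms an admissible pair with the identity of $T_\tor$. For $\SL_2$ and $\PGL_2$, condition~\eqref{A1} fails at $t=-1$. For $\GL_2$ and $\PGL_2\times\Gm$, the map $\iota(a,b)=(a/b,b)$ satisfies~\eqref{A1}, although the derived groups are not isomorphic. So~\eqref{A2} cannot be omitted.
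\end{example}

\subsection{Tori and unipotent elements}
In this subsection and the next, $\varphi:G\to G'$ is an abstract isomorphism.

\begin{lemma}\label{Tori}
The closure $T'$ of $\varphi(T_\tor)$ is a maximal torus, $\varphi(T_\tor)=T'_\tor$, and $\varphi(C)=C'$. The group $\varphi(T)$ acts trivially on $\g'_0$.
\end{lemma}
\begin{proof}
Let $r=\dim T$. The group $\varphi(T_\tor)\cong(\Q/\Z)^r$ is divisible and consists of commuting semisimple elements. Its closure is thus a torus of dimension at least $r$. By symmetry $G$ and $G'$ have the same rank, so $T'$ is maximal of dimension $r$. Counting points of order dividing $n$ gives $\varphi(T_\tor)=T'_\tor$. Taking centralizers gives $\varphi(C)=C'$, and so $\varphi(T)$ is central in $C'$.
\end{proof}

From now on we use this torus $T'$. For nilpotent $x\in\g$, put
$$
\theta_0(x)=\log\big(\varphi(\exp x)_u\big),
$$
where $g=g_sg_u$ is the Jordan decomposition. The argument for part (2) below also appears in \cite[Section 2]{Klyachko}.

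\begin{lemma}\label{Nilpotent}
Let $x\in\g$ be nilpotent.
\begin{enumerate}
\item We have $\theta_0(\Ad(g)x)=\Ad(\varphi(g))\theta_0(x)$ for $g\in G$. On the Lie algebra of any unipotent subgroup, $\theta_0$ is a Lie ring homomorphism.
\item If $x\in\g_\chi$ with $\chi\ne0$, then $\varphi(\exp x)=\exp\theta_0(x)$.
\item In all cases, $\varphi(\exp x)\in Z'\exp\theta_0(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first formula is clear. If $N$ is a closed unipotent subgroup, then $\varphi(N)$ is divisible and nilpotent. Hence $v\mapsto\varphi(v)_s$ and $v\mapsto\varphi(v)_u$ are homomorphisms on $N$, and the Malcev correspondence gives (1).

In (2), $\exp x$ is conjugate under $T$ to each of its positive powers. The finite set of eigenvalues of $\varphi(\exp x)$ in a faithful representation is therefore mapped onto itself by every positive power map. It must be $\{1\}$.

The closure of $\varphi(U)$ is connected, nilpotent and normal. Its maximal torus is then normal in $G'$, hence central. Together with (2), this shows that $v\mapsto\varphi(v)_s$ takes central values on generators of $\exp(\uu+\n^+)$, hence on this whole group. Conjugation gives (3).
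\end{proof}

Let $T(\Q)$ be the subgroup of $T$ on which all characters take rational values. Distinct characters remain distinct on it. Put $V_0=\g'_0$ and $V_\chi=\theta_0(\g_\chi)$ for $\chi\ne0$. By Lemma~\ref{Nilpotent}, $\theta_0:\g_\chi\to V_\chi$ is an additive bijection for $\chi\ne0$.

\begin{lemma}\label{Weights}
We have $\g'=\bigoplus_\chi V_\chi$, and $V_\chi$ is the space on which $\varphi(t)$ acts as $\chi(t)$ for all $t\in T(\Q)$. In particular, each $V_\chi$ is a $K'$-subspace.
\end{lemma}
\begin{proof}
By Lemmas~\ref{Tori} and~\ref{Nilpotent}, $V_\chi$ is contained in the stated eigenspace. So it suffices to show that every $y\in\g'_{\chi'}$ with $\chi'\ne0$ lies in $\sum V_\chi$.

Let $N'$ be the unipotent group with Lie algebra $\bigoplus_{k\ge1}\g'_{k\chi'}$. It is normalized by $C'\supset\varphi(T)$. The closure of $\varphi^{-1}(N')$ is thus a connected nilpotent group normalized by $T$. Let $N$ be its unipotent part. By Lemma~\ref{Nilpotent}(2) for $\varphi^{-1}$, we have $\varphi^{-1}(\exp y)=\exp x$ with $x\in\Lie N$. The weight components $x_\chi$ of $x$ also lie in $\Lie N$. Hence
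$$
y=\theta_0(x)=\sum\theta_0(x_\chi).
$$
The term $\theta_0(x_0)$ is fixed by $T'_\tor$, so it lies in $V_0$.
\end{proof}

\subsection{Recovering the Lie ring}
Put $\g^+=\uu\oplus\s$. This ideal contains all nilpotent elements of $\g$.

\begin{lemma}\label{Plus}
The map $\theta_0$ extends to a Lie ring homomorphism $\theta:\g^+\to\g'$ that satisfies~\eqref{Equivariant} on $\g^+$.
\end{lemma}
\begin{proof}
Let $e_i,h_i,f_i$ be Chevalley generators of $\s$ for the simple roots $\alpha_i$. For $a\in K$, put $E_i(a)=\theta_0(ae_i)$ and $F_i(a)=\theta_0(af_i)$. Fix $i$ and omit it for the moment. For $a\ne0$,
$$
\Ad(\exp ae)(bf)=bf+abh-a^2be=\Ad\big(\exp a^{-1}f\big)\big({-a^2be}\big).
$$
By Lemma~\ref{Nilpotent}, this gives
$$
\exp(\ad E(a))\,F(b)=-\exp\big(\ad F(a^{-1})\big)\,E(a^2b).
$$
Replace $a$ by $qa$ with $q\in\Q^\times$. Both sides become Laurent polynomials in $q$, and the coefficients of $q^2$ give $(\ad E(a))^2F(b)=-2E(a^2b)$. The elements $E(a)$ commute with each other, so we may polarize this identity in $a$. Doing the same with $e$ and $f$ interchanged, we obtain
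\begin{equation}\label{RankOne}
\begin{aligned}
{}[[E(a),F(b)],E(c)]&=2E(abc),\\
[[E(a),F(b)],F(c)]&=-2F(abc).
\end{aligned}
\end{equation}
Next, for $t\in T$,
$$
\Ad\varphi(t)\,[E(a),F(b)]=\big[E(\alpha(t)a),F(\alpha(t)^{-1}b)\big].
$$
So $[E(a),F(b)]$ is fixed by $\varphi(T(\Q))$. It lies in $\g'_0$ by Lemma~\ref{Weights}, and is then fixed by all of $\varphi(T)$ by Lemma~\ref{Tori}. For $b\ne0$, choose $t$ with $\alpha(t)=b$. This yields, for all $a$ and $b$,
\begin{equation}\label{Cartan}
[E_i(a),F_i(b)]=H_i(ab),\qquad\text{where }H_i(a)=[E_i(a),F_i(1)].
\end{equation}

Let $\theta$ be the additive map that equals $\theta_0$ on $\uu$, $\n^+$ and $\n^-$ and sends $ah_i$ to $H_i(a)$. By the Jacobi identity, the elements $x$ such that
$$
\theta[x,y]=[\theta x,\theta y]\qquad\text{for all }y\in\g^+
$$
form a Lie subring. We check that it contains $x=ce_i$. If $y\in\uu$, or if $y$ is a root vector for a root other than $-\alpha_i$, use Lemma~\ref{Nilpotent}(1). For $y=bf_i$ use~\eqref{Cartan}, and for $y=bh_i$ use~\eqref{RankOne}. For $y=bh_j$ with $j\ne i$, Lemma~\ref{Nilpotent}(1) gives $[E_i(c),F_j(1)]=0$ and then
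$$
[E_i(c),H_j(b)]=[[E_i(c),E_j(b)],F_j(1)]=\theta_0[[ce_i,be_j],f_j]=\theta[ce_i,bh_j].
$$
In the same way the subring contains $cf_i$, so it contains $\s$. By antisymmetry and Lemma~\ref{Nilpotent}(1) it also contains $\uu$. Thus $\theta$ is a homomorphism.

For $g=\exp x$ with $x$ in $\uu$ or in a root space of $\s$, formula~\eqref{Equivariant} now follows from Lemma~\ref{Nilpotent}(3). For $g\in T$, its two sides are homomorphisms that agree on the generators $\uu$ and $\n^\pm$. So it holds for all $g$. Finally, $\theta=\theta_0$ on $\uu+\n^+$, and therefore on all nilpotent elements by conjugation.
\end{proof}

\begin{lemma}\label{Toral}
For each $h\in\ft$ there is an element $h'$ of the center of $\g'_0$ such that $[h',\theta x]=\theta[h,x]$ for all $x\in\g^+$.
\end{lemma}
\begin{proof}
By additivity we may take $h=c_0\,d\lambda(1)$ for a cocharacter $\lambda$ and $c_0\in K$. Put $n_\chi=\langle\chi,\lambda\rangle$ and $V=\bigoplus_{\chi\ne0}V_\chi$. If $V=0$, take $h'=0$.

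Otherwise define $\rho(c):V\to V$ for $c\in K$ by $\rho(c)\theta x=\theta(cx)$, where $x\in\g_\chi$ and $\chi\ne0$. If $c\ne0$, then $\rho(c)$ agrees on $V_\chi$ with $\Ad\varphi(t)$ for any $t$ with $\chi(t)=c$. Hence $\rho$ is a ring homomorphism $K\to\End_{K'}V$. The $K'$-span $R$ of its image is a commutative algebra that preserves each $V_\chi$. A $\Q$-subspace that spans $R$ is Zariski dense, so $\rho(K^\times)$ is dense in $R^\times$.

Let $\kappa:R^\times\to\GL(\g')$ be the homomorphism of algebraic groups for which $\kappa(r)$ is the identity on $\g'_0$ and is $r^{n_\chi}$ on $V_\chi$. We have $\kappa(\rho(c))=\Ad\varphi(\lambda(c))$. By density, $\kappa(R^\times)\subset\Ad G'$. Therefore $d\kappa(\rho(c_0))=\ad h'$ for some $h'\in\g'$.

This operator kills $\g'_0\supset\ft'$, so $h'$ lies in the center of $\g'_0$. On $V_\chi$ it is $n_\chi\rho(c_0)$, which is the required identity for $x\in\g_\chi$. For $x\in\g^+\cap\g_0$ we have $\theta x\in\g'_0$, and both sides vanish.
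\end{proof}

\begin{proposition}\label{Differential}
Every abstract isomorphism $\varphi:G\to G'$ has a differential.
\end{proposition}
\begin{proof}
Write $\g=\g^+\oplus\mathfrak c$ with $\mathfrak c\subset\ft$. Extend $\theta$ to $\g$ by applying Lemma~\ref{Toral} to a $\Q$-basis of $\mathfrak c$. The chosen elements commute, so $\theta$ is still a Lie ring homomorphism. It satisfies~\eqref{Equivariant} for unipotent $g$ by Lemma~\ref{Nilpotent}(3) and for $g\in T$ by Lemmas~\ref{Tori} and~\ref{Plus}, hence for all $g$. In particular $\theta(\z)\subset\z'$.

Construct $\theta':\g'\to\g$ from $\varphi^{-1}$ in the same way, and put $\eta=\theta'\theta$. By Lemma~\ref{Nilpotent}, $\eta x-x\in\z$ for nilpotent $x$, and $\eta x=x$ for $x\in\g_\chi$ with $\chi\ne0$. Let $h\in\ft$. For $x$ in $\uu_0$ or in some $\g_\chi$ with $\chi\ne0$,
$$
[\eta h,x]=[\eta h,\eta x]=\eta[h,x]=[h,x].
$$
Also $\eta h$ is fixed by $T$, so it commutes with $\ft$. Thus $\eta h-h\in\z$.

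It follows that $\eta$ is the identity modulo $\z$, and hence is the identity on $\dd$. The same holds for $\theta\theta'$. So $\theta$ induces bijections $\g/\z\to\g'/\z'$ and $\dd\to\dd'$. Since $\delta(\g)=\delta(\g')$, Lemma~\ref{Extension} replaces $\theta$ by a differential.
\end{proof}

\subsection{Recovering the group}
We now start from a Lie ring isomorphism $\theta:\g\to\g'$ and put
$$
P=\{(g,g')\in G\times G'\mid\theta\circ\Ad g=\Ad g'\circ\theta\}.
$$
This is a subgroup containing $Z\times Z'$.

\begin{proposition}\label{Adjoint}
We have $\theta(\Ad G)\theta^{-1}=\Ad G'$. Equivalently, $P$ projects onto both $G$ and $G'$.
\end{proposition}
\begin{proof}
We may assume that $\g$ is not abelian, and by symmetry one inclusion suffices. If $x$ is nilpotent, then $\ad\theta x$ is nilpotent. So $\ad\theta x=\ad x'$, where $x'$ is the nilpotent part of $\theta x$, and $(\exp x,\exp x')\in P$.

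Let $\lambda$ be a cocharacter of $T$, and put $h=d\lambda(1)$ and $h'=\theta h$. The eigenvalues of $\ad h$ are integers $n$, so $\theta$ carries its eigenspaces to the eigenspaces $\g'(n)$ of $\ad h'$. For $n\ne0$, the space $\g'(n)$ is an $A'$-submodule of $\dd'$. Define $\kappa:(A')^\times\to\GL(\g')$ by letting $\kappa(a)$ act as the identity on $\g'(0)$ and as $a^n$ on $\g'(n)$. Then
$$
d\kappa(a)=\ad(ah')\in\ad\g',
$$
where $ah'$ is taken in $\g'/\z'$. As $(A')^\times$ is connected, the image of $\kappa$ lies in $\Ad G'$. By semilinearity, $\theta\circ\Ad\lambda(c)\circ\theta^{-1}=\kappa(\tau(c))$. The elements $\exp x$ and $\lambda(c)$ generate $G$.
\end{proof}

For the rest of this subsection, let $(\theta,\iota)$ be admissible. Then $P$ contains the graph of $\iota$, and $\theta(\g_0)=\g'_0$. Consequently,
\begin{equation}\label{CentralInC}
(t,t')\in P,\quad t\in T\qquad\Longrightarrow\qquad t'\text{ lies in the center of }C'.
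\end{equation}
Indeed, $t'$ acts trivially on $\g'_0$, so it centralizes the connected group $C'\supset T'$.

An element $x\in\dd$ is nilpotent as soon as $\ad x$ is, because its semisimple part then lies in $\z\cap\dd$, which consists of nilpotent elements. So $\theta$ matches the nilpotent elements of $\dd$ and $\dd'$. For such $x$ we have $(\exp x,\exp\theta x)\in P$ and
\begin{equation}\label{Conjugation}
g'\exp(\theta x)\,{g'}^{-1}=\exp\theta(\Ad(g)x)\qquad\text{for }(g,g')\in P.
\end{equation}

\begin{proposition}\label{Derived}
There is an isomorphism $\psi:D\to D'$ that agrees with $\iota$ on $T_\tor\cap D$ and satisfies $\psi(\exp x)=\exp\theta x$ for all nilpotent $x\in\dd$.
\end{proposition}
\begin{proof}
Let $N\subset D$ be a closed unipotent subgroup. The $K'$-span of $\theta(\Lie N)$ is a nilpotent Lie algebra spanned by nilpotent elements, so by Lie's theorem all its elements are nilpotent. Hence $\exp\circ\,\theta\circ\log$ is a homomorphism on $N$.

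Let $\pi:\widetilde S\to S$ be the simply connected cover, and let $e_\alpha$ be the root vectors of a Chevalley basis. By \cite[\S6]{Steinberg}, the abstract group $\widetilde S$ is presented by generators $x_\alpha(a)$ and the following relations: additivity in $a$, the Chevalley commutator formula for non-opposite roots, and
\begin{equation}\label{Relations}
w_\alpha(a)x_\alpha(b)w_\alpha(a)^{-1}=x_{-\alpha}(-a^{-2}b),\qquad h_\alpha(a)h_\alpha(b)=h_\alpha(ab).
\end{equation}
Here $w_\alpha(a)=x_\alpha(a)x_{-\alpha}(-a^{-1})x_\alpha(a)$ and $h_\alpha(a)=w_\alpha(a)w_\alpha(1)^{-1}$ for $a\ne0$.

Put $x'_\alpha(a)=\exp\theta(ae_\alpha)$, and define $w'_\alpha$ and $h'_\alpha$ by the same words. Additivity and the commutator formula hold by the first paragraph. The first relation in~\eqref{Relations} holds by~\eqref{Conjugation}, which also gives
$$
h'_\alpha(a)w'_\alpha(b)h'_\alpha(a)^{-1}=w'_\alpha(a^2b).
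$$
The elements $h'_\alpha(a)$ commute by~\eqref{CentralInC}. Therefore
$$
h'_\alpha(b)=h'_\alpha(a)h'_\alpha(b)h'_\alpha(a)^{-1}=w'_\alpha(a^2b)w'_\alpha(a^2)^{-1}=h'_\alpha(a^2b)h'_\alpha(a^2)^{-1}.
$$
Every element of $K$ is a square, so the second relation holds too. We obtain a homomorphism $\widetilde\psi:\widetilde S\to D'$ with $(\pi(g),\widetilde\psi(g))\in P$ for all $g$.

Let $\widetilde T$ be the maximal torus of $\widetilde S$ above $T\cap S$. By~\eqref{A1} and~\eqref{A2}, the map $t\mapsto\widetilde\psi(t)\iota(\pi(t))^{-1}$ is a homomorphism $\widetilde T_\tor\to Z'\cap D'$. Its source is a divisible torsion group and its target has finite torsion, so it is trivial. Since $\ker\pi\subset\widetilde T_\tor$, the map $\widetilde\psi$ descends to $S$, where it agrees with $\iota$ on $T_\tor\cap S=T_\tor\cap D$.

By~\eqref{Conjugation}, this map and the homomorphism $\exp\circ\,\theta\circ\log$ on $U\cap D$ combine to a homomorphism $\psi:D\to D'$ with graph in $P$. The formula $\psi(\exp x)=\exp\theta x$ holds on $(\uu\cap\dd)+\n^+$, since the two sides define homomorphisms that agree on generators. By~\eqref{Conjugation} it holds for all nilpotent $x\in\dd$. The groups $D$ and $D'$ are generated by unipotent elements, so the same construction for $(\theta^{-1},\iota^{-1})$ gives the inverse of $\psi$.
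\end{proof}

\begin{proposition}\label{Integration}
There is an abstract isomorphism $G\to G'$ that extends $\iota$ and has differential $\theta$.
\end{proposition}
\begin{proof}
The graph $\Gamma$ of $\psi$ is normal in $P$ by~\eqref{Conjugation}. We first show that $P/\Gamma$ is abelian. Since $G=DC$, the group $P$ is generated by $\Gamma$, by $1\times Z'$, and by pairs of two kinds:
\begin{itemize}
\item $(t,t')\in P$ with $t\in T$;
\item $(\exp x,\exp x')$, where $x\in\uu_0$ and $x'\in\uu'_0$ is the nilpotent part of $\theta x$.
\end{itemize}
By~\eqref{CentralInC}, a pair of the first kind commutes with pairs of both kinds. For $x,y\in\uu_0$, the commutator of $\exp x$ and $\exp y$ is $\exp w(x,y)$, where $w$ is a universal Lie series over $\Q$ without linear terms. As $x'\equiv\theta x$ and $y'\equiv\theta y$ modulo $\z'$, we have $w(x',y')=\theta w(x,y)$. So the commutator of two pairs of the second kind lies in $\Gamma$.

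Let $\Gamma_1$ be the product of $\Gamma$ and the graph of $\iota$. By Proposition~\ref{Derived} and~\eqref{A2}, it is the graph of an isomorphism $DT_\tor\to D'T'_\tor$. The groups $Z$ and $Z'$ thus embed in the abelian group $\bar P=P/\Gamma_1$, and
$$
\bar P/Z'\cong G/DT_\tor,\qquad \bar P/Z\cong G'/D'T'_\tor .
$$
These are the quotients of $G/D$ and $G'/D'$ by their torsion, so they are $\Q$-vector spaces. Hence the torsion subgroup $F$ of $\bar P$ is also that of $Z$ and that of $Z'$. It is the sum of a divisible group and a finite group, so it is a direct summand of $\bar P$ by the Baer--Fomin theorem \cite[\S100]{Fuchs}. Write
$$
\bar P=F\oplus W,\qquad Z=F\oplus Y,\qquad Z'=F\oplus Y',
$$
with $Y,Y'\subset W$. The groups $Y$, $Y'$ and $W/Y$ are $\Q$-vector spaces, and hence so is $W$.

Inside $\bar P$, the intersection $Z\cap Z'$ is the subgroup $Z\cap DT_\tor$ of $Z$. It consists of the elements of $Z$ that have a power in $D$. Therefore
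$$
\dim_\Q Y/(Y\cap Y')=\delta(\g)=\delta(\g')=\dim_\Q Y'/(Y\cap Y').
$$
Choose complements of $Y\cap Y'$ in $Y$ and in $Y'$, and an isomorphism between them. Let $X$ be the sum of its graph and a complement of $Y+Y'$ in $W$. Then $X$ is a complement to both $Z$ and $Z'$ in $\bar P$. The preimage of $X$ in $P$ projects bijectively to $G$ and to $G'$, and it is the graph of the required isomorphism.
\end{proof}

\section{Main theorem}\label{Main}

\begin{theorem}\label{MainTheorem}
Let $G$ and $G'$ be connected linear algebraic groups over algebraically closed fields of characteristic zero, and let $T$ be a maximal torus of $G$.
\begin{enumerate}
\item Every abstract isomorphism $\varphi:G\to G'$ has a differential $\theta$. The closure $T'$ of $\varphi(T_\tor)$ is a maximal torus, and the pair $(\theta,\varphi|_{T_\tor})$ is admissible.
\item Every admissible pair arises in this way.
\item Each of $\varphi$ and $\theta$ determines the other up to a central automorphism.
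\item If $G$ and $G'$ have trivial center, then $\varphi\mapsto\theta$ is a bijection from abstract isomorphisms $G\to G'$ to Lie ring isomorphisms $\g\to\g'$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) follows from Proposition~\ref{Differential}, Lemma~\ref{Tori} and the equality $\varphi(D)=D'$. Part (2) is Proposition~\ref{Integration}. These two parts prove Theorem~\ref{Criterion}.

By~\eqref{Equivariant}, $\theta$ determines $\varphi$ modulo $Z'$. Two differentials of $\varphi$ differ by a Lie ring automorphism $\eta$ of $\g$ that commutes with $\Ad G$. Such an $\eta$ commutes with $\ad x$ for nilpotent $x$. It preserves the eigenspaces $\g_\chi$ of $T(\Q)$, and it is $K$-linear on $\g_\chi$ for $\chi\ne0$, so it commutes with $\ad\ft$ as well. Thus $\ad\eta x=\ad x$ for all $x$, which proves (3). Part (4) follows from (1), (3) and Proposition~\ref{Adjoint}.
\end{proof}

\section{Applications}\label{Applications}

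\subsection{Isomorphisms in coordinates}
An additive map $\Lambda:K\to K$ is a \emph{differential operator} if, for some $\nu$, all its $\nu$-fold iterated commutators with multiplications by elements of $K$ vanish. Compositions of derivations are examples. We identify $G/Z$ with the matrix group $\Ad G$. The next result shows that the three phenomena listed in the introduction are the only ones, provided that operators of higher order are allowed.

\begin{corollary}\label{Operators}
Let $\bar\varphi:G/Z\to G'/Z'$ be induced by an abstract isomorphism $G\to G'$. There are decompositions $G/Z=\prod G_i$ and $G'/Z'=\prod G'_i$ as algebraic groups, and field isomorphisms $\sigma_i:K\to K'$, such that $\bar\varphi(G_i)=G'_i$ and each matrix entry of $\bar\varphi(g)-1$, for $g\in G_i$, has the form
$$
\sigma_i\Big(\sum_{j,k}\Lambda_{jk}\big((g-1)_{jk}\big)\Big)
$$
with differential operators $\Lambda_{jk}$ independent of $g$. If the ring of scalars $A$ is reduced, these operators are multiplications by constants.
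\end{corollary}
\begin{proof}
Write $A=\prod A_i$ with $A_i$ local, and accordingly
$$
M=\Hom_A(\g/\z,\dd)=\bigoplus M_i\subset\End_K\g .
$$
Then $M_iM_j=0$ for $i\ne j$, and $\Ad G\subset1+M$ by Lemma~\ref{Scalars}. The closed subgroup $G_i=\Ad G\cap(1+M_i)$ has Lie algebra $\ad\g\cap M_i$. Since $\ad\g$ is an $A$-submodule of $M$, we get $\Ad G=\prod G_i$.

Let $\theta$ be a differential, and number the factors of $A'$ so that $\tau(A_i)=A'_i$. We have $\bar\varphi(1+m)=1+\theta m\theta^{-1}$, so $\bar\varphi(G_i)=G'_i$. For a basis $(m_l)$ of $M_i$,
$$
\theta\Big(\sum c_lm_l\Big)\theta^{-1}=\sum\tau_i(c_l)\,\theta m_l\theta^{-1},
$$
where $\tau_i:K\to A'_i$ is the restriction of $\tau$. Let $\sigma_i$ be the induced isomorphism of residue fields. In a $K'$-basis $(a_r)$ of $A'_i$, write $\tau_i(c)=\sum\sigma_i(\Lambda_r(c))a_r$. Replacing each $\Lambda_r$ by its commutator with $b\in K$ multiplies this sum by $\tau_i(b)-\sigma_i(b)$. This element lies in the maximal ideal of $A'_i$, which is nilpotent. So the $\Lambda_r$ are differential operators, and they are $K$-linear if $A$ is reduced.
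\end{proof}

\subsection{Some examples}
For an automorphism $\sigma$ of $K$, let ${}^\sigma G$ be the group obtained by applying $\sigma$ to the equations of $G$ and of its group law.

\begin{proposition}\label{Examples}
Let $K$ have transcendence degree at least two. There are connected linear algebraic groups $G_c$, $c\in\Q$, that are perfect, directly indecomposable and have trivial center, such that
\begin{enumerate}
\item all $G_c$ are abstractly isomorphic;
\item for $c\ne c'$ and any automorphism $\sigma$ of $K$, the Lie algebras of ${}^\sigma G_c$ and $G_{c'}$ are not isomorphic over $K$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $B=K[\varepsilon]/(\varepsilon^2)$ and $\beta=(\beta_1,\beta_2)\in B^2$. Let $\n_\beta$ be the direct sum of the modules $B[X,Y]_i$ of binary forms of degree $i$, for
$$
i\in I=\{1,3,4,5,6,8,9,10,11,13,14\}.
$$
For forms $p,q$ of degrees $i,j$, put $[p,q]=\gamma_{i,j}\,pq$. Here $\gamma_{j,i}=-\gamma_{i,j}$, and for $k=1,2$ and $d=5k$,
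$$
\gamma_{1,3}=\gamma_{3,d}=\gamma_{d,1}=\gamma_{4,d}=1,\qquad\gamma_{d+3,1}=\beta_k,\qquad\gamma_{d+1,3}=-1-\beta_k .
$$
All other $\gamma_{i,j}$ are zero. A double bracket of forms vanishes unless their degrees are $1,3,d$ in some order. In that case the Jacobi identity reads $1+\beta_k+(-1-\beta_k)=0$. So $\n_\beta$ is a nilpotent Lie algebra over $B$, on which $\SL_2(B)$ acts by automorphisms. Regard
$$
G(\beta)=\SL_2(B)\ltimes\exp\n_\beta
$$
as a connected algebraic group over $K$, with Levi subgroup $\SL_2(K)$.

The Lie algebra of $G(\beta)$ has no trivial $\mathfrak{sl}_2(K)$-constituent, and $-1\in\SL_2(K)$ acts non-trivially on linear forms. So $G(\beta)$ is perfect with trivial center. A non-trivial direct factor would be perfect and would have a non-trivial semisimple Levi subgroup, so $G(\beta)$ is indecomposable.

Choose algebraically independent $t_1,t_2\in K$ and put
$$
G_c=G(t_1+\varepsilon,\,t_2+c\varepsilon).
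$$
There is a derivation $\partial$ of $K$ with $\partial t_1=1$ and $\partial t_2=c$. The ring automorphism $a+b\varepsilon\mapsto a+(b+\partial a)\varepsilon$, applied to all coefficients, is an abstract isomorphism $G(t_1,t_2)\to G_c$. This proves (1).

Let $f:\Lie G(\beta)\to\Lie G(\beta')$ be an isomorphism over $K$. Levi subalgebras are conjugate and all automorphisms of $\mathfrak{sl}_2(K)$ are inner, so we may assume that $f$ is the identity on $\mathfrak{sl}_2(K)$. As $2\notin I$, each $B\otimes K[X,Y]_i$ is an isotypic component. On it $f=f_i\otimes1$ with $f_i\in\GL_K(B)$. Apply $f$ to the double brackets of degrees $(1,3,d)$ and $(3,d,1)$. For $u,v,w\in B$ this gives
$$
f_{d+4}(uvw)=f_1(u)f_3(v)f_d(w),\qquad f_{d+4}(\beta_kuvw)=\beta'_kf_1(u)f_3(v)f_d(w).
$$
Replace $u$ by $\beta_ku$ in the first identity and choose $v,w$ with $f_3(v)=f_d(w)=1$. We get $f_1(\beta_ku)=\beta'_kf_1(u)$ for $k=1,2$. So the pairs $\beta$ and $\beta'$ are simultaneously conjugate as operators on $B$.

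The parameters of ${}^\sigma G_c$ are $(\sigma t_1+\varepsilon,\sigma t_2+c\varepsilon)$. The nilpotent part of the second is $c$ times that of the first, and this ratio is invariant under simultaneous conjugation. This proves (2).
\end{proof}

\begin{remark}
The same construction works over $\mathbb R$, with $c\in\mathbb R$. It gives continuum many abstractly isomorphic connected real Lie groups whose complexified Lie algebras are pairwise non-isomorphic, although $\mathbb R$ has no non-trivial automorphism.
\end{remark}

\subsection{Non-affine groups}
The following reduction makes Theorem~\ref{Criterion} applicable to all connected algebraic groups.

\begin{proposition}\label{NonAffine}
Let $H$ be a connected algebraic group over $K$, let $G$ be its largest connected affine subgroup, and put $m=\dim H/G$. Then $H$ is abstractly isomorphic to a linear group $(G\times\Gm^{2m})/F$, where $F$ is finite and central.
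\end{proposition}
\begin{proof}
Assume that $m>0$. The quotient $H/G$ is an abelian variety, and $H=GY$, where $Y$ is the identity component of the center \cite{Rosenlicht}. Write $N=G\cap Y$ as $N^\circ\times F$ with $F$ finite. As $N^\circ$ is divisible, the projection $N\to N^\circ$ extends to an abstract homomorphism $Y\to N^\circ$. Its kernel $Y_1$ is a direct factor of $Y$, hence divisible. Moreover $H=GY_1$ and $G\cap Y_1=F$.

A non-zero abelian variety over an algebraically closed field $K$ of characteristic zero has rank $|K|$ \cite[Theorem 10.1]{FreyJarden}. Since $Y_1/F\cong H/G$, the structure of divisible groups gives
$$
Y_1\cong(\Q/\Z)^{2m}\oplus\Q^{(|K|)}\cong(K^\times)^{2m}.
$$
Finally, $H\cong(G\times Y_1)/F$.
\end{proof}

\subsection{Elementary equivalence}
We first need a specialization lemma.

\begin{lemma}\label{Specialization}
Let $K$ have finite transcendence degree $e$, and let $R$ be a finitely generated $K$-algebra that is a domain. Suppose that finitely many $e$-tuples in $R$ are given, each algebraically independent over $\Q$. Then there is a $K$-homomorphism $p:R\to K$ under which each tuple remains algebraically independent over $\Q$.
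\end{lemma}
\begin{proof}
Let $t_1,\dots,t_e$ be a transcendence basis of $K$ and put $\partial_k=\partial/\partial t_k$. After localizing, we may assume that $R$ is \'etale over a polynomial ring $K[u_1,\dots,u_m]$. The derivations $\partial/\partial u_l$, and the $\partial_k$ with $\partial_ku_l=0$, extend uniquely to $R$. For a $K$-homomorphism $p$ with $p(u)=y\in K^m$,
\begin{equation}\label{Chain}
\partial_k(p(z))=p(\partial_kz)+\sum_lp\Big(\frac{\partial z}{\partial u_l}\Big)\partial_ky_l,\qquad z\in R,
\end{equation}
because both sides are derivations along $p$ that agree on $K[u]$.

Let $(z_1,\dots,z_e)$ be one of the tuples. Its Jacobian matrix $(J_1\mid J_2)$ with respect to $(t,u)$ has rank $e$. As $c$ runs over the $m\times e$ matrices, the graphs of $c$ fill a dense open subset of the Grassmannian of $e$-planes. Hence $\det(J_1+J_2c)$ is a non-zero element of $R[c]$. The locus in $\operatorname{Spec}R\times\mathbb A^{me}$ where these determinants are non-zero for all the tuples has non-empty open image in $\mathbb A^m\times\mathbb A^{me}$.

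The points $(y,(\partial_ky_l))$ with $y\in K^m$ are Zariski dense in that space, as one sees by taking $y_l=a_l+\sum b_{lk}t_k$ with rational $a_l,b_{lk}$. So some $p$ makes all the determinants non-zero at $c=(\partial_ky_l)$. By~\eqref{Chain}, $\det(\partial_k(p(z_j)))\ne0$ for each tuple.
\end{proof}

\begin{theorem}\label{Elementary}
Two connected algebraic groups over $K$ that are elementarily equivalent in the language of groups are abstractly isomorphic.
\end{theorem}
\begin{proof}
By Proposition~\ref{NonAffine} we may assume that the groups $G$ and $G'$ are linear. We may also assume that they are non-trivial. If $K$ has infinite transcendence degree, then it is saturated. So $G$ and $G'$ are elementarily equivalent saturated structures of the same cardinality, and they are isomorphic \cite[Chapter 5]{ChangKeisler}.

Now let $t_1,\dots,t_e$ be a finite transcendence basis of $K$. By the Keisler--Shelah theorem \cite[Chapter 6]{ChangKeisler}, $G(K^*)\cong G'(K^*)$ for some ultrapower $K^*$ of $K$. Theorem~\ref{Criterion} gives an admissible pair $(\theta,\iota)$ over $K^*$, for maximal tori $T,T'$ defined over $K$. Their torsion subgroups do not change under extension of the field. Also $\z\subset\dd$ if and only if $\z'\subset\dd'$, so $\delta(\g)=\delta(\g')$ over $K$. Put
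$$
W=\g/\z\oplus\dd,\qquad W'=\g'/\z'\oplus\dd'.
$$
By Lemma~\ref{Extension} and Theorem~\ref{Criterion}, it suffices to find an additive bijection $W\to W'$ that respects the two summands and the brackets and that intertwines $\Ad t-1$ with $\Ad\iota(t)-1$ for $t\in T_\tor$. We obtain it by specializing $\theta$.

By Lemma~\ref{Scalars}, the map $\theta:W\otimes K^*\to W'\otimes K^*$ is semilinear over a ring isomorphism $\tau:A\otimes K^*\to A'\otimes K^*$. Number the local factors so that $\tau(A_i\otimes K^*)=A'_i\otimes K^*$, and let $\sigma_i$ be the induced automorphisms of the residue field $K^*$. Choose a basis $w_1,\dots,w_n$ of $W$ whose initial segments span $A$-submodules. Since $\theta$ preserves composition series, the $\theta w_j$ form a basis of $W'\otimes K^*$. In this basis $\tau(c)$, for $c\in K^*$, is triangular, with diagonal entries $\sigma_{i(j)}(c)$ for some indices $i(j)$.

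Let $R\subset K^*$ be the $K$-algebra generated by the coordinates of the $\theta w_j$ in a basis of $W'$, the inverse of their determinant, and the coordinates of the $\tau(t_k)$ in a basis of $A'$. It contains every $\sigma_i(t_k)$. Apply Lemma~\ref{Specialization} to the tuples $(\sigma_i(t_1),\dots,\sigma_i(t_e))$. Extend the resulting homomorphism to a place $p:O\to K$, where $O\supset R$ is a valuation ring of $K^*$ with maximal ideal $\ker p$.

We claim that $\tau(K)\subset A'\otimes O$. For non-zero $f\in\Q[t]$, all $\sigma_i(f)$ are units of $O$, so $\tau(f)$ is a unit of $A'\otimes O$. Thus $\tau(\Q(t))\subset A'\otimes O$. Since $O$ is integrally closed, it contains each field $\sigma_i(K)$. Let $c\in K$ have minimal polynomial $\mu$ over $\Q(t)$. Then $\sigma_i(c)$ is a root of $\sigma_i(\mu)$ at which the derivative is a unit of $O$. By Hensel's lemma for nilpotent ideals, it lifts to a root of the $i$-th component of $\tau(\mu)$ in $A'_i\otimes O$. The lift is unique in $A'_i\otimes K^*$, so it is the $i$-th component of $\tau(c)$. This proves the claim.

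It follows that $\theta(W)\subset W'\otimes O$. Composing with $p$ gives an additive map $\bar\theta:W\to W'$. It has the required compatibilities, because the brackets and the torsion points are defined over $K$. The $\bar\theta w_j$ form a basis of $W'$, and for $c\in K$,
$$
\bar\theta(cw_j)\equiv p(\sigma_{i(j)}(c))\,\bar\theta w_j\pmod{K\bar\theta w_1+\dots+K\bar\theta w_{j-1}}.
$$
Each $p\circ\sigma_i:K\to K$ is a field embedding. It is onto because $K$ is algebraically closed of finite transcendence degree. Hence $\bar\theta$ is bijective.
\end{proof}

\section{Conclusions}
In characteristic zero, the abstract structure of a connected linear algebraic group over an algebraically closed field is determined by its Lie ring, the action on that ring of the torsion of a maximal torus, and the part of this torsion that lies in the derived group. Conversely, it determines these data up to isomorphism. Modulo the center, every abstract isomorphism is built from field isomorphisms and differential operators. Proposition~\ref{Examples} shows that the differential operators are needed even to decide which groups are abstractly isomorphic.

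\end{document}
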